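\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\logit}{logit}

\title{Sharp Bounds for Time-Varying Treatments under Rosenbaum's Sensitivity Model:\\ A Nested Proportional Odds Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the identified set for the effect of a time-varying treatment when every treatment decision may be confounded to the degree allowed by Rosenbaum's sensitivity model. The solution covers any number of decisions, deterministic and stochastic regimes, incremental effects, and contrasts between regimes. When the time-varying covariates are continuous, the sharp bounds obey a backward recursion of finite-dimensional problems. When they are discrete, exact computation is NP-hard, already for two decisions and a binary outcome. For a survival probability under a deterministic regime the bounds always have a closed form, obtained by nesting proportional odds shifts. For these bounds we derive the influence function with right censored data and give an efficient estimator, whose confidence limits remain valid under misspecified outcome regressions when the propensity scores are estimated accurately enough.
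\end{abstract}

\section{Introduction}

Rosenbaum's sensitivity model (Rosenbaum, 2002) allows two patients with identical records to differ in their odds of treatment by a factor of at most $e^\gamma$. Its consequences for a single treatment decision have been studied extensively. In many cohort studies, however, treatment is reconsidered at each visit, and every one of these decisions may depend on something unrecorded. Which causal effects are then compatible with the data? To our knowledge this question has remained open. We answer it here. The bounds we obtain are \emph{sharp}: every value between them arises from a causal model that satisfies the assumption and reproduces the observed data distribution, and no other value does.

\subsection{Motivating Example}

Suppose we want the five-year risk of death if all patients stayed on a therapy until a laboratory value crossed a threshold. In practice, physicians also stop the therapy when a patient looks frail, and frailty is not recorded. It persists over time, affects later laboratory values, and may influence dropout. Allowing bias at only one visit misses most of this. Multiplying worst-case factors over visits overstates it, because a single hidden process must explain all the observed frequencies. The same process must also serve both regimes in a comparison, so subtracting separate bounds overstates the bias again.

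\subsection{Review of Two Sensitivity Analysis Approaches}

The first approach bounds the strength of confounding. For one decision, Yadlowsky et al.\ (2022) found the sharp bound on each counterfactual mean under Rosenbaum's model. Namkoong et al.\ (2020) posed the sequential problem. They found simple bounds for repeated confounding to be very conservative, and derived their main bounds assuming that only one decision is confounded. Shen et al.\ (2026) bounded the incremental effects of Kennedy (2019) under Rosenbaum's model at one time point, and left sharp bounds as an open problem. For several time points they turned to the marginal sensitivity model of Tan (2006), where more is known. In that model Dorn and Guo (2023) and Dorn et al.\ (2025) treat one decision, and Baitairian et al.\ (2026) treat censored outcomes. Sequential versions appear in Bonvini et al.\ (2022), Bruns-Smith and Zhou (2023) and Tan (2025). The last of these is closest to our work. It obtains sharp bounds by convex optimization, for one treatment strategy at a time.

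The second approach specifies the confounding exactly, through a tilt of an identified distribution (Robins et al., 2000). Scharfstein et al.\ (2018) nest such tilts to handle dropout. Amoafo et al.\ (2024) consider one treatment decision and a censored outcome. They shift the counterfactual distribution function by a constant on the logit scale, and use Bayes' rule to read the constant as a log odds ratio of treatment. They then derive the influence function without censoring and carry it to censored data by inverse weighting and augmentation.

We use the second approach to solve the problem posed by the first. The shift of Amoafo et al.\ is exactly the worst case that Rosenbaum's model permits for one event at one decision. Nesting it gives sharp bounds for survival probabilities, and nesting their influence function gives efficient estimators. For a general target we show that one binary confounder per decision suffices, and that the augmentation terms are the dual variables of the resulting problem. Two-point worst cases are familiar for a single decision (Rosenbaum and Krieger, 1990; Dorn and Guo, 2023). Our general formula also gives sharp bounds in the sequential marginal sensitivity model when several regimes must share one confounder.

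\subsection{Outline of Paper}

Section 2 presents the model, the bounds and the estimator. Section 3 works through three examples, and Section 4 discusses limitations. Formal statements and proofs are in Appendices A--E.

\section{Methods}

\subsection{Notation}

The observed data are $O=(L_1,A_1,\dots,L_K,A_K,L_{K+1})\sim P$. The covariates $L_k$ take values in standard Borel spaces, and $L_{K+1}$ includes the outcome $Y$. The treatments $A_k$ are binary; Appendix B covers any finite number of levels. An overbar denotes a history, as in $\bar A_k=(A_1,\dots,A_k)$. Let $H_k=(\bar L_k,\bar A_{k-1})$, $H_{K+1}=O$ and $\pi_k(a|h)=P[A_k=a|H_k=h]$.

For $\bar a\in\{0,1\}^K$, let $O(\bar a)=(L_1,a_1,L_2(a_1),\dots,a_K,L_{K+1}(\bar a))$ be the potential record. Our target is
\begin{equation}
\theta=\sum_{\bar a}E[w(O(\bar a))] \label{target}
\end{equation}
for a bounded Borel function $w$. The choice $w(O)=Y\prod_k\rho_k(A_k|H_k)$ gives the mean outcome under the regime that assigns treatment with probabilities $\rho_k$. Incremental effects are the case where $\rho_k$ multiplies the odds of $\pi_k$ by a constant. Differences of such functions give contrasts between regimes.

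\subsection{Assumptions}

We assume consistency, $O=O(\bar A_K)$, and positivity, $\pi_k(a|h)\ge\delta>0$. Fix $\gamma_1,\dots,\gamma_K\ge0$. We assume that there is an unmeasured variable $U$, which includes all the potential records, such that for some Borel functions $\kappa_k$,
\begin{equation}
\kappa_k(H_k)\le\logit P[A_k=1|H_k,U]\le\kappa_k(H_k)+\gamma_k,\qquad k=1,\dots,K. \label{model}
\end{equation}
This is Rosenbaum's model at each decision. Including the potential records in $U$ costs nothing if they are independent of $A_k$ given $H_k$ and the true confounders. Time-varying confounders are covered by including their potential values in $U$.

Averaging over $U$ shows that $\kappa=(\kappa_1,\dots,\kappa_K)$ must be \emph{admissible}:
\[
\logit\pi_k(1|h)-\gamma_k\le\kappa_k(h)\le\logit\pi_k(1|h).
\]
Let $\mathcal M_\kappa$ be the set of causal models that satisfy (\ref{model}) with this $\kappa$ and have observed law $P$. Rosenbaum's model is the union of the $\mathcal M_\kappa$. The marginal sensitivity model with parameters $e^{\gamma_k/2}$ is the single member with $\kappa_k=\logit\pi_k(1|\cdot)-\gamma_k/2$. We write $p_{k0}$ and $p_{k1}$ for the two extreme treatment distributions:
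\[
\logit p_{kj}(1|h)=\kappa_k(h)+j\gamma_k,\qquad p_{kj}(0|h)=1-p_{kj}(1|h).
\]

\subsection{Identifiability}

\subsubsection*{General targets}

For $s\in\{0,1\}^K$ and bounded Borel functions $b_k(h,\bar s_k)$, define the augmented inverse weighted score
\[
\phi_s(O;\kappa,b)=\frac{w(O)}{\prod_kp_{ks_k}(A_k|H_k)}-\sum_{k=1}^Kb_k(H_k,\bar s_k)\{A_k-p_{ks_k}(1|H_k)\}.
\]
Theorems 1 and 2 (Appendices A and B) show that the identified set for $\theta$ is a closed interval with upper endpoint
\begin{equation}
\bar\theta=\max_{\kappa\text{ admissible}}\ \inf_b\ E\Big[\max_{s\in\{0,1\}^K}\phi_s(O;\kappa,b)\Big]. \label{main}
\end{equation}
The lower endpoint follows by changing the sign of $w$. Holding $\kappa$ fixed gives the sharp bound for the marginal sensitivity model as a convex problem.

The optimization over functions in (\ref{main}) can be replaced by a backward recursion. For vectors $m,z$ indexed by $s\in\{0,1\}^K$, put $V_{K+1}(o,m,z)=\max_s\{m_sw(o)+z_s\}$. For $k\le K$ and $m,z$ indexed by $s\in\{0,1\}^{k-1}$, put
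\begin{equation}
V_k(h,m,z)=\max_{\kappa_k(h)}\ \inf_{b\in\mathbb R^{2^k}}E[V_{k+1}(H_{k+1},m^+,z^+)\,|\,H_k=h], \label{dp}
\end{equation}
where the maximum is over one admissible number, and for $j\in\{0,1\}$,
\[
m^+_{sj}=m_s/p_{kj}(A_k|h),\qquad z^+_{sj}=z_s-b_{sj}\{A_k-p_{kj}(1|h)\}.
\]
Theorem 2 shows that $\bar\theta\le E[V_1(L_1,1,0)]$. Equality holds if each of $L_2,\dots,L_K$ has an atomless conditional law given the past. One continuous measurement per visit is enough.

The situation is different for discrete covariates. Theorem 4 (Appendix D) shows that computing $\bar\theta$ is NP-hard for $K=2$, a binary outcome and a fixed stochastic regime. The marginal sensitivity bound, in contrast, is a linear program of polynomial size.

\subsubsection*{Survival probabilities}

Let $d=(d_1,\dots,d_K)$ be a deterministic regime, and let $Y$ indicate that the event has occurred by a fixed time. Write $Y^d$ for its value under the regime. Let
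\[
B_k=I\{A_k=d_k(H_k)\},\qquad I_k=B_1\cdots B_k,\qquad I_0=1,\qquad \eta_k=P[B_k=0|H_k].
\]
The proportional odds shift is
\[
g_\gamma(q)=\frac{qe^\gamma}{1-q+qe^\gamma},\qquad\text{so that}\quad\logit g_\gamma(q)=\logit q+\gamma .
\]
Starting from $F_{K+1}=Y$, define on $\{I_{k-1}=1\}$
\begin{equation}
Q_k=E[F_{k+1}|H_k,B_k=1],\qquad F_k=(1-\eta_k)Q_k+\eta_k\,g_{\gamma_k}(Q_k), \label{nest}
\end{equation}
and let $\psi(\gamma)=E[F_1]$. Theorem 3 (Appendix C) shows that, for any type of covariates, the identified set for $P[Y^d=1]$ is $[\psi(-\gamma),\psi(\gamma)]$. The value $\psi(0)$ is the g-formula. For $K=1$, $\psi$ is the functional of Amoafo et al.\ (2024), and also the bound of Yadlowsky et al.\ (2022) for a binary outcome.

\subsection{Uncensored Data Influence Function}

Let $\omega_k=1+\eta_k\,g'_{\gamma_k}(Q_k)/(1-\eta_k)$. Starting from $D_{K+1}=Y$, define
\begin{equation}
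D_k=B_k\{Q_k+\omega_k(D_{k+1}-Q_k)\}+(1-B_k)\,g_{\gamma_k}(Q_k). \label{if}
\end{equation}
Theorem 5 (Appendix E) shows that $D_1-\psi(\gamma)$ is the efficient influence function of $\psi(\gamma)$. Each step of (\ref{if}) is the one-decision formula of Amoafo et al., with $D_{k+1}$ in the role of the outcome. Because $g_\gamma$ is smooth, no margin condition is needed.

\subsection{Observed Data Influence Function}

Suppose now that follow-up can end at any visit. We enter each opportunity for censoring as a further decision, at which the regime prescribes remaining in the study. Formulas (\ref{nest}) and (\ref{if}) use no data recorded after a departure from the regime, so they apply to censored records. If censoring is explained by the measured history, its parameter is $\gamma_k=0$, and (\ref{if}) becomes
\[
D_k=\frac{B_k}{1-\eta_k}D_{k+1}-\frac{B_k-(1-\eta_k)}{1-\eta_k}Q_k .
\]
This is the inverse weighting and augmentation map of Robins and Rotnitzky (1992). Taking $\gamma_k>0$ at these steps gives bounds that are sharp under confounding and informative censoring together. Our results on $\psi$ use positivity only through $\eta_k\le1-\delta$. Where $\eta_k=0$, as after death, condition (\ref{model}) is read as vacuous.

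\subsection{Estimation}

Split $n$ independent records into a fixed number of folds. For each fold, estimate $\eta_k$ and $Q_k$ from the other folds and evaluate (\ref{if}), as in Chernozhukov et al.\ (2018). Let $\widehat\psi$ and $\widehat\sigma^2$ be the mean and variance of the $n$ resulting values of $D_1$.

Theorem 5 shows that $\widehat\psi$ is asymptotically normal and efficient if all these functions are estimated faster than $n^{-1/4}$. The confidence limit $\widehat\psi+z_{1-\alpha}\widehat\sigma/\sqrt n$ needs less. It is asymptotically valid for $\psi(\gamma)$ when the product of the errors in $\widehat\eta_k$ and $\widehat Q_k$ is $o_P(n^{-1/2})$ for each $k$, even if $\widehat Q_k$ is inconsistent. Dorn et al.\ (2025) introduced this kind of guarantee for one decision in the marginal sensitivity model. Lower limits follow by replacing $Y$ with $1-Y$.

\subsection{Interpretation and Calibration of Sensitivity Analysis Parameters}

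Each $\gamma_k$ has the same meaning as in a one-decision analysis. The effect of many such biases depends on how often patients leave the regime. If $\eta_k\le\bar\eta_k$ for constants $\bar\eta_k$, Corollary 2 (Appendix C) gives
\begin{equation}
|\logit\psi(\pm\gamma)-\logit\psi(0)|\le\sum_k\log\{1+\bar\eta_k(e^{\gamma_k}-1)\}. \label{horizon}
\end{equation}
The bounds therefore stay informative as visits become more frequent, provided $\sum_k\bar\eta_k$ and the $\gamma_k$ stay bounded.

The bounds $\psi(\pm\gamma)$ are sharp at each time separately. They need not be attained at all times together: shifting a whole continuous distribution function by $g_\gamma$ gives a density ratio that ranges from $e^{-\gamma}$ to $e^\gamma$, which requires $2\gamma$ in (\ref{model}). Sharp bounds on restricted mean survival time come from (\ref{main}).

\section{Worked Examples}

Throughout, $L_1$ is constant, every treatment is a fair coin in the observed data, and $e^{\gamma_k}=4$.

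\paragraph{Repeated confounding.} Let $K=2$ with $L_2$ constant, and let the observed risk among those treated twice be $1/5$. Then $F_2=7/20$, and the identified set for the risk under continued treatment is $[0.083,0.516]$ after rounding. Inflating each inverse weight by its largest possible factor, $2.5$, gives the vacuous bound $1.25$.

\paragraph{An incremental effect.} Let $K=1$, let the observed risk be $1/5$ in both arms, and assign treatment by a fair coin. Each counterfactual risk can be as large as $0.35$, so combining separate bounds gives $0.35$. The two worst cases need different values of $\kappa$. By Corollary 1 (Appendix B), the sharp bound is $0.305$, attained at $\tau=1/5$.

\paragraph{Regimes with a shared past.} Let $K=2$ and $P[L_2=1|A_1=1]=1/5$, and suppose that $Y=L_2\in\{0,1\}$ in the observed data. Each of $E[Y(1,1)]$ and $E[Y(1,0)]$ has identified set $[11/85,7/20]$, so subtraction gives about $[-0.22,0.22]$ for their difference. But positivity forces $Y(1,1)=Y(1,0)$, and the identified set for the difference is $\{0\}$.

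\section{Discussion}

Formula (\ref{main}) gives the identified set for all targets of the form (\ref{target}). It also locates the difficulty of Rosenbaum's model. The model does not say where the interval of hidden propensities lies, and the choice of this position at each history is a nonconvex problem. Continuous covariates average the nonconvexity away. For one event under one deterministic regime, the best position is known and yields the proportional odds shift.

Several limitations remain. The recursion (\ref{dp}) has dimension $2^k$ at step $k$. Our hardness result concerns exact computation and does not exclude good approximation algorithms. We prove efficiency only for survival probabilities under deterministic regimes, with censoring at visit times. Inference for the general bound (\ref{main}) is not treated, and we report no simulations or data analysis.

\section*{References}
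\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Aliprantis, C. D. and Border, K. C. (2006). \emph{Infinite Dimensional Analysis}, 3rd ed. Springer.

Amoafo, L., Xu, S., Platz, E. and Scharfstein, D. (2024). Addressing the influence of unmeasured confounding in observational studies with time-to-event outcomes: a semiparametric sensitivity analysis approach. arXiv:2403.02539.

Aumann, R. J. (1965). Integrals of set-valued functions. \emph{J. Math. Anal. Appl.} 12, 1--12.

Baitairian, J.-B., Sebastien, B., Jreich, R., Katsahian, S. and Guilloux, A. (2026). Doubly valid and doubly sharp sensitivity analysis to unobserved confounding for survival outcomes. arXiv:2609.18713.

Bonvini, M., Kennedy, E., Ventura, V. and Wasserman, L. (2022). Sensitivity analysis for marginal structural models. arXiv preprint.

Bruns-Smith, D. and Zhou, A. (2023). Robust fitted-Q-evaluation and iteration under sequentially exogenous unobserved confounders. arXiv preprint.

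Chernozhukov, V. et al. (2018). Double/debiased machine learning for treatment and structural parameters. \emph{Econom. J.} 21, C1--C68.

Dorn, J. and Guo, K. (2023). Sharp sensitivity analysis for inverse propensity weighting via quantile balancing. \emph{J. Amer. Statist. Assoc.} 118.

Dorn, J., Guo, K. and Kallus, N. (2025). Doubly-valid/doubly-sharp sensitivity analysis for causal inference with unmeasured confounding. \emph{J. Amer. Statist. Assoc.} 120.

Karp, R. M. (1972). Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}. Plenum.

Kennedy, E. H. (2019). Nonparametric causal effects based on incremental propensity score interventions. \emph{J. Amer. Statist. Assoc.} 114.

Mertens, J.-F. (2003). A measurable ``measurable choice'' theorem. In \emph{Stochastic Games and Applications}. Kluwer.

Namkoong, H., Keramati, R., Yadlowsky, S. and Brunskill, E. (2020). Off-policy policy evaluation for sequential decisions under unobserved confounding. \emph{NeurIPS} 33.

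Robins, J. M. and Rotnitzky, A. (1992). Recovery of information and adjustment for dependent censoring using surrogate markers. In \emph{AIDS Epidemiology}. Birkh\"auser.

Robins, J. M., Rotnitzky, A. and Scharfstein, D. O. (2000). Sensitivity analysis for selection bias and unmeasured confounding in missing data and causal inference models. In \emph{Statistical Models in Epidemiology, the Environment, and Clinical Trials}. Springer.

Rosenbaum, P. R. (2002). \emph{Observational Studies}, 2nd ed. Springer.

Rosenbaum, P. R. and Krieger, A. M. (1990). Sensitivity of two-sample permutation inferences in observational studies. \emph{J. Amer. Statist. Assoc.} 85.

Scharfstein, D., McDermott, A., D\'iaz, I., Carone, M., Lunardon, N. and Turkoz, I. (2018). Global sensitivity analysis for repeated measures studies with informative drop-out: a semi-parametric approach. \emph{Biometrics} 74.

Shen, S., Bacak, V. and Kennedy, E. H. (2026). Sensitivity analysis for incremental effects, with application to a study of victimization \& offending. arXiv:2601.17779.

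Sion, M. (1958). On general minimax theorems. \emph{Pacific J. Math.} 8, 171--176.

Tan, Z. (2006). A distributional approach for causal inference using propensity scores. \emph{J. Amer. Statist. Assoc.} 101.

Tan, Z. (2025). Sensitivity models and bounds under sequential unmeasured confounding in longitudinal studies. \emph{Biometrika} 112.

Yadlowsky, S., Namkoong, H., Basu, S., Duchi, J. and Tian, L. (2022). Bounds on the conditional and average treatment effect with unobserved confounding factors. \emph{Ann. Statist.} 50.
\par\endgroup

\appendix
\bigskip
\noindent{\bf\Large Appendix}

\section{The identified set}

For admissible $\kappa$, all $p_{kj}(a|h)$ are at least $\delta e^{-\gamma_k}$, so every inverse weight below is bounded.

\begin{lemma}
Fix an admissible $\kappa$. A number $\theta$ is the value of (\ref{target}) in some model of $\mathcal M_\kappa$ if and only if there is a vector $S\in\{0,1\}^K$, jointly distributed with $O\sim P$, such that
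\begin{align}
&P[A_k=a|H_k,\bar S_k]=p_{kS_k}(a|H_k),\qquad k=1,\dots,K, \label{feas}\\
&\theta=E\Big[w(O)\Big/\prod_kp_{kS_k}(A_k|H_k)\Big]. \label{val}
\end{align}
\end{lemma}

\noindent\textbf{Proof of Lemma 1.} Take a model in $\mathcal M_\kappa$ and put $e_k(a)=P[A_k=a|H_k,U]$. Both $H_k$ and $e_k$ are functions of $(U,\bar A_{k-1})$. Given $U$, each treatment sequence has probability $\prod_ke_k(a_k)>0$. Hence
\begin{equation}
\theta=E\Big[w(O)\Big/\prod_ke_k(A_k)\Big]. \label{ipw}
\end{equation}
By (\ref{model}), $e_k=\lambda_{k0}p_{k0}+\lambda_{k1}p_{k1}$, where the weights $\lambda_{kj}\ge0$ sum to one and are functions of $(U,\bar A_{k-1})$. Given $(U,\bar A_K)$, draw $S_1,\dots,S_K$ independently, with
\[
P[S_k=j|U,\bar A_K]=\lambda_{kj}\,p_{kj}(A_k|H_k)/e_k(A_k).
\]
Given $U$, the probability of $(\bar a,s)$ is then $\prod_k\lambda_{ks_k}p_{ks_k}(a_k|H_k)$. Summing over the later coordinates gives
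\begin{equation}
P[A_k=a|U,\bar A_{k-1},\bar S_k]=p_{kS_k}(a|H_k), \label{strong}
\end{equation}
which implies (\ref{feas}). Also $E[1/p_{kS_k}(A_k|H_k)\,|\,U,\bar A_K]=1/e_k(A_k)$. Conditional independence of the $S_k$ and (\ref{ipw}) now give (\ref{val}).

Conversely, let $(O,S)$ satisfy (\ref{feas}). Factor its law in the order
\[
(L_1,S_1),\ A_1,\ (L_2,S_2),\ A_2,\ \dots,\ A_K,\ L_{K+1}.
\]
Represent each $(L_k,S_k)$, and $L_{K+1}$, as a Borel function of the preceding variables and an independent uniform variable $\xi_k$. Substituting a fixed $\bar a$ into these functions defines $O(\bar a)$ from $U=(\xi_1,\dots,\xi_{K+1})$. Draw $A_k$ from $p_{kS_k}(\cdot|H_k)$ with fresh randomness. By (\ref{feas}), this reproduces the law of $(O,S)$. Since $S_k$ is a function of $(U,\bar A_{k-1})$, we have $e_k=p_{kS_k}$. So (\ref{model}) holds, and (\ref{ipw}) is (\ref{val}). \qed

\begin{theorem}
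For admissible $\kappa$, the values of $\theta$ over $\mathcal M_\kappa$ form a closed interval with upper endpoint $\inf_bE[\max_s\phi_s(O;\kappa,b)]$. The values over Rosenbaum's model form an interval whose supremum $\bar\theta$ is the supremum of these endpoints.
\end{theorem}

\noindent\textbf{Proof of Theorem 1.} Describe the law of $S$ by $q_s(O)=P[S=s|O]$. The set $\mathcal Q$ of all such kernels is convex and weakly compact in $L_2(P)^{2^K}$. Condition (\ref{feas}) is equivalent to
\begin{equation}
E\big[I(\bar S_k=\bar s_k)\{A_k-p_{ks_k}(1|H_k)\}\,\big|\,H_k\big]=0\quad\text{for all }k,\ \bar s_k. \label{lin}
\end{equation}
These constraints and the objective (\ref{val}) are linear and weakly continuous in $q$. The model without confounding belongs to $\mathcal M_\kappa$, so the constraints can be met. By Lemma 1, the values form a closed interval.

Let $\mathcal L(q,b)=E[\sum_sq_s(O)\phi_s(O;\kappa,b)]$. If (\ref{lin}) holds, $\mathcal L(q,b)$ equals (\ref{val}) for every $b$. If it fails, taking $b_k$ to be a large multiple of the left side of (\ref{lin}) shows that $\inf_b\mathcal L(q,b)=-\infty$. The minimax theorem (Sion, 1958) allows max and inf to be exchanged for a separately continuous biaffine function when the maximum is over a compact convex set. The upper endpoint is therefore
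\[
\max_{q\in\mathcal Q}\inf_b\mathcal L(q,b)=\inf_b\max_{q\in\mathcal Q}\mathcal L(q,b)=\inf_bE\big[\max_s\phi_s(O;\kappa,b)\big].
\]
All these intervals contain the value without confounding, so their union is an interval. \qed

\medskip
When $P$ has finite support, the problem for fixed $\kappa$ is a linear program with $2^K$ variables per support point. By positivity there are at least $2^K$ support points, so its size is polynomial in the size of $P$.

\section{Backward recursion}

We use three known facts. Let $C(x,l)$ be a uniformly bounded Borel map into the nonempty compact subsets of a Euclidean space, and let $P(dl|x)$ be a Borel kernel between standard Borel spaces. Let $D(x)=\int C(x,l)P(dl|x)$ be the set of integrals of measurable selections.
\begin{enumerate}
\item[(F1)] $D$ is Borel and compact-valued. There is a Borel function $f(x,c,l)\in C(x,l)$ with $\int f(x,c,l)P(dl|x)=c$ for every $c\in D(x)$ (Mertens, 2003).
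\item[(F2)] The support function of $D(x)$ is the integral of the support functions of $C(x,l)$. The set $D(x)$ is convex if $P(\cdot|x)$ is atomless or if the $C(x,l)$ are convex (Aumann, 1965).
\item[(F3)] Borel compact-valued maps remain so under products, intersections, continuous images and convex hulls. They have Borel selections when nonempty (Aliprantis and Border, 2006, Chapter 18).
\end{enumerate}

\begin{theorem}
The supremum $\bar\theta$ is attained, so (\ref{main}) holds and the identified set is closed. Moreover $\bar\theta\le E[V_1(L_1,1,0)]$. Equality holds if the law of $L_{k+1}$ given $(H_k,A_k)$ is almost surely atomless for each $k=1,\dots,K-1$.
\end{theorem}

\noindent\textbf{Proof of Theorem 2.} We define sets $C_k(h)$ of pairs $(x,y)$ of vectors indexed by $\{0,1\}^{k-1}$. Let $C_{K+1}(o)$ consist of the pairs $(x,w(o)x)$ with $x$ a probability vector. Given $C_{k+1}$, put
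\[
D_k(h,a)=\int C_{k+1}(h,a,l)\,P(dl|H_k=h,A_k=a).
\]
Let $C_k(h)$ consist of the pairs
\begin{equation}
x_s=\sum_{a,j}\pi_k(a|h)\,x^a_{sj},\qquad y_s=\sum_{a,j}\frac{\pi_k(a|h)}{p_{kj}(a|h)}\,y^a_{sj}, \label{step}
\end{equation}
where $\kappa_k(h)$ is admissible and the pairs $(x^a,y^a)\in D_k(h,a)$, $a=0,1$, satisfy
\begin{equation}
\sum_a\pi_k(a|h)\{a-p_{kj}(1|h)\}\,x^a_{sj}=0\quad\text{for all }s,j. \label{bal}
\end{equation}
By (F1) and (F3), these maps are bounded, Borel and compact-valued. They are nonempty because, by induction, every probability vector $x$ occurs as a first component. Indeed, write $\pi_k=\sum_j\lambda_jp_{kj}$ and take $x^a_{sj}=x_s\lambda_jp_{kj}(a|h)/\pi_k(a|h)$.

\emph{Step 1: $\bar\theta=E[\max\{y:(1,y)\in C_1(L_1)\}]$, and this value is attained.} Given $\kappa$ and $S$ satisfying (\ref{feas}), put
\begin{equation}
x_{k,s}=P[\bar S_{k-1}=s|H_k],\qquad y_{k,s}=E\Big[\frac{I(\bar S_{k-1}=s)\,w(O)}{\prod_{i\ge k}p_{iS_i}(A_i|H_i)}\,\Big|\,H_k\Big]. \label{xy}
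\end{equation}
Let $(x^a,y^a)=E[(x_{k+1},y_{k+1})|H_k,A_k=a]$. Then (\ref{step}) is the tower property and (\ref{bal}) is (\ref{lin}). Backward induction gives $(x_k,y_k)\in C_k(H_k)$ almost surely. Since $\theta=E[y_1]$, this proves ``$\le$''.

For the converse, start from the maximizing pair $(1,y_1)\in C_1(L_1)$. Suppose $(x_k,y_k)\in C_k(H_k)$ has been chosen as a Borel function of $H_k$. By (F3), select $\kappa_k(H_k)$ and $(x^a,y^a)$ that generate it. By (F1), select $(x_{k+1},y_{k+1})\in C_{k+1}(H_{k+1})$ with conditional mean $(x^a,y^a)$ given $(H_k,A_k=a)$. At the end, draw $S$ given $O$ from $x_{K+1}$. Backward induction with (\ref{step}) shows that the chosen pairs satisfy (\ref{xy}). Then (\ref{bal}) gives (\ref{lin}), and by Lemma 1 the value $E[y_1]$ is attained.

\emph{Step 2: the recursion.} Repeat the construction, replacing each $D_k$ by its convex hull, and call the resulting sets $\widetilde D_k$ and $\widetilde C_k$. Then $C_k\subset\widetilde C_k$. Under the atomless condition the sets agree almost surely by (F2), because $C_{K+1}$ is convex. It remains to show that
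\[
V_k(h,m,z)=\max\{m\cdot y+z\cdot x:(x,y)\in\widetilde C_k(h)\}.
\]
This is clear for $k=K+1$. Assume it for $k+1$, and fix $\kappa_k(h)$. Attach multipliers $b_{sj}$ to (\ref{bal}). Since the $\widetilde D_k(h,a)$ are compact and convex, the minimax theorem shows that the constrained maximum equals
\[
\inf_b\sum_a\pi_k(a|h)\max\{m^+\cdot y^a+z^+\cdot x^a:(x^a,y^a)\in\widetilde D_k(h,a)\},
\]
with $m^+$ and $z^+$ evaluated at $A_k=a$. By (F2) and the induction hypothesis, the sum is $E[V_{k+1}(H_{k+1},m^+,z^+)|H_k=h]$. Maximizing over $\kappa_k(h)$ gives (\ref{dp}). \qed

\begin{corollary}
Let $K=1$ and $\gamma=\gamma_1>0$. Let $\mathsf U_a(u)$ and $\mathsf L_a(u)$ be the means of the top and bottom fractions $u$ of the law of $w(O)$ given $(L_1,A_1=a)$. Put $\tau'=g_\gamma(\tau)$ and $\varpi=\pi_1(1|L_1)\tau+\pi_1(0|L_1)\tau'$. Then
\[
\bar\theta=E\Big[\max_{0\le\tau\le1}\big\{\varpi\,[\mathsf U_1(\tau)+\mathsf L_0(\tau')]+(1-\varpi)\,[\mathsf L_1(1-\tau)+\mathsf U_0(1-\tau')]\big\}\Big],
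\]
where terms with weight zero are omitted.
\end{corollary}

\noindent\textbf{Proof of Corollary 1.} By Step 1 above we may condition on $L_1$. Condition (\ref{feas}) fixes $\tau=P[S=0|A_1=1]$, and $\tau$ covers $[0,1]$ as $\kappa$ varies. Bayes' rule gives $P[S=0|A_1=0]=\tau'$ and $P[S=0]=\varpi$. The value (\ref{val}) is $\sum_{a,j}P[S=j]\,E[w(O)|A_1=a,S=j]$. Within each arm, (\ref{val}) is largest when the larger inverse weight goes to the largest values of $w$. That weight belongs to $S=0$ in arm $1$ and to $S=1$ in arm $0$. \qed

\paragraph{Treatments with $M$ levels.} Rosenbaum's condition now requires that any two hidden treatment distributions $e,e'$ at the same history satisfy $e(a)e'(a')\le e^{\gamma_k}e(a')e'(a)$ for all $a,a'$. Let $c_{aa'}(h)$ be the conditional essential supremum of $e_k(a)/e_k(a')$, so that $c_{aa'}c_{a'a}\le e^{\gamma_k}$. The polytope of probability vectors with $p(a)\le c_{aa'}p(a')$ for all $a\ne a'$ contains $e_k$, and any two of its points satisfy the condition. It has at most $J=\binom{M(M-1)}{M-1}$ vertices. Each solves one of finitely many linear systems, so they can be listed measurably.

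Accordingly, replace $\kappa_k(h)$ by a list of $J$ probability vectors $p_{kj}$ that satisfy the condition pairwise and have $\pi_k(\cdot|h)$ in their convex hull. These lists form a compact set, with entries at least $\delta e^{-\gamma_k}$. Let $S_k$ take $J$ values, and use augmentation terms $\sum_ab_k(H_k,\bar s_k,a)\{I(A_k=a)-p_{ks_k}(a|H_k)\}$. The proofs of Lemma 1 and Theorems 1 and 2 then apply unchanged, with one constraint (\ref{lin}) for each level $a$.

\section{Survival probabilities}

\begin{theorem}
For a deterministic regime $d$ and a binary outcome, the identified set for $P[Y^d=1]$ is $[\psi(-\gamma),\psi(\gamma)]$.
\end{theorem}

\noindent\textbf{Proof of Theorem 3.} \emph{Validity.} Take any model satisfying (\ref{model}), and work on $\{I_{k-1}=1\}$. Put $\widetilde F_k=P[Y^d=1|H_k]$ and $\widetilde Q_{kb}=P[Y^d=1|H_k,B_k=b]$. Since $Y^d$ is a function of $U$, the probabilities $P[B_k=0|H_k,Y^d=y]$ for $y=0,1$ are averages of $P[B_k=0|H_k,U]$. Their logits thus differ by at most $\gamma_k$. Bayes' rule gives
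\[
\widetilde Q_{k0}(1-\widetilde Q_{k1})\le e^{\gamma_k}\,\widetilde Q_{k1}(1-\widetilde Q_{k0}),
\]
which also holds trivially if $Y^d$ is conditionally degenerate. Equivalently, $\widetilde Q_{k0}\le g_{\gamma_k}(\widetilde Q_{k1})$.

By consistency, $\widetilde F_{K+1}=Y$ on $\{I_K=1\}$. If $\widetilde F_{k+1}\le F_{k+1}$, then $\widetilde Q_{k1}=E[\widetilde F_{k+1}|H_k,B_k=1]\le Q_k$. Since $g_{\gamma_k}$ is increasing,
\[
\widetilde F_k=(1-\eta_k)\widetilde Q_{k1}+\eta_k\widetilde Q_{k0}\le F_k .
\]
Hence $P[Y^d=1]\le\psi(\gamma)$. The lower bound follows by considering $1-Y$, because $g_{-\gamma}(q)=1-g_\gamma(1-q)$.

\emph{Attainment.} Fix $t\in[-1,1]$, and compute (\ref{nest}) with parameters $t\gamma_k$. For histories $h$ that follow the regime, we define laws $\mathsf Q_k(\cdot|h)$ and $\mathsf P_k(\cdot|h)$ for the future trajectory $(L_{k+1},\dots,L_{K+1})$ under $d$, working backward in $k$. Under $\mathsf Q_k$, draw $L_{k+1}$ from its observed law given $(H_k=h,B_k=1)$, and draw any remaining variables from $\mathsf P_{k+1}$. Then put
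\[
d\mathsf P_k=(1-\eta_k+\eta_kr_k)\,d\mathsf Q_k,\qquad r_k=\frac{e^{t\gamma_kY}}{1-Q_k+e^{t\gamma_k}Q_k},
\]
where $Y$ is read from the trajectory. By induction, $\mathsf Q_k[Y=1]=Q_k$, the $\mathsf Q_k$-mean of $r_k$ is one, and $\mathsf P_k[Y=1]=F_k$.

Draw $L_1$ from its observed law, and draw the potential trajectory under $d$ from $\mathsf P_1$. A patient who has followed the regime so far continues to do so with probability
\[
(1-\eta_k)/(1-\eta_k+\eta_kr_k).
\]
For fixed $H_k$, the logit of this probability varies by at most $\gamma_k$. After a departure, generate potential covariates from the observed conditional laws using independent uniform variables, and generate treatments from the $\pi_k$. Let $U$ contain the trajectory and these uniform variables. Then (\ref{model}) holds.

Suppose the future trajectory has law $\mathsf P_k$ given $H_k$, as it does for $k=1$. Bayes' rule shows that $B_k=1$ with probability $1-\eta_k$, and that the trajectory then has law $\mathsf Q_k$. So $L_{k+1}$ has its observed law, and the rest of the trajectory has law $\mathsf P_{k+1}$ given $H_{k+1}$. By induction the observed law is $P$. In this model $P[Y^d=1]=\psi(t\gamma)$, which is continuous in $t$ by dominated convergence. \qed

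\begin{corollary}
If $\eta_k\le\bar\eta_k$ and $0<\psi(0)<1$, then (\ref{horizon}) holds.
\end{corollary}

\noindent\textbf{Proof of Corollary 2.} Put $c_k=\log\{1+\bar\eta_k(e^{\gamma_k}-1)\}$. As a function of $e^\gamma$, $g_\gamma(q)$ is increasing and concave. Hence $F_k\le g_{c_k}(Q_k)$. For $c\ge0$, $g_c$ is increasing and concave in $q$, and $g_c\circ g_{c'}=g_{c+c'}$. Backward induction with Jensen's inequality gives $\psi(0)\le\psi(\gamma)\le g_{c_1+\dots+c_K}(\psi(0))$. Apply the same argument to $1-Y$. \qed

\section{Computational hardness}

\begin{theorem}
Let $K=2$, $\gamma_1=\gamma_2=\log2$ and $Y\in\{0,1\}$. Let $\theta=\frac13E[Y(1,1)]+\frac23E[Y(1,0)]$. There is a rational constant $\theta^*$ such that, given a finitely supported $P$ with rational probabilities, it is NP-hard to decide whether $\bar\theta\ge\theta^*$.
\end{theorem}

\noindent\textbf{Proof of Theorem 4.} We reduce from Partition (Karp, 1972). Given positive rationals $\nu_1,\dots,\nu_N$ with sum one, this problem asks whether some subset has sum $1/2$. Put
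\[
z^*=\frac15+\frac25\Big(\frac{11}{120}+\frac{37}{312}\Big)=\frac{277}{975},\qquad \varrho=\frac{30}{113}(1+z^*)^2<\frac12 .
\]
Define $P$ as follows.
\begin{itemize}
\item $L_1$ is constant, and $P[A_1=0]/P[A_1=1]=\varrho$.
\item If $A_1=0$, then $L_2=0$. If $A_1=1$, then $L_2=0$ with probability $1/5$ and $L_2=i$ with probability $4\nu_i/5$.
\item $A_2$ is a fair coin.
\item If $L_2=0$, then $Y=1$. Otherwise $Y=1$ with probability $1/5$ when $A_2=1$, and $1/12$ when $A_2=0$.
\end{itemize}
Take any model satisfying (\ref{model}), and write $Y_a=Y(1,a)$.

\emph{Step 1: one stratum.} Condition on $A_1=1$ and $L_2=i\ge1$. Let $u_i$, $z_i$ and $c_i$ be the probabilities of $Y_1=1$, of $Y_0=1$, and of both. We claim that for $0\le\lambda\le3/10$,
\begin{equation}
u_i+\tfrac{13}6z_i+\lambda c_i\le\tfrac{67}{144}, \label{gadget}
\end{equation}
with equality exactly at the two attainable points
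\begin{equation}
(u_i,z_i,c_i)=\big(\tfrac4{15},\tfrac{11}{120},0\big)\quad\text{and}\quad\big(\tfrac5{24},\tfrac{37}{312},0\big). \label{points}
\end{equation}

Let $S=S_2$ be as in (\ref{strong}), and let $r=e^{\kappa_2}\in[1/2,1]$. The odds of treatment are $r$ when $S=0$ and $2r$ when $S=1$, and $A_2$ is independent of $(Y_0,Y_1)$ given $S$. Since $A_2$ is a fair coin,
\[
P[A_2=1,S=0]=r-\tfrac12,\qquad P[A_2=0,S=1]=\tfrac{1-r}{2r}.
\]
Put $\alpha=P[A_2=1,S=1,Y=1]$ and $\beta=P[A_2=0,S=0,Y=1]$. The events $\{A_2=1,Y=1\}$ and $\{A_2=0,Y=1\}$ have probabilities $1/10$ and $1/24$. Therefore
\[
\alpha\ge(\tfrac35-r)_+,\qquad r\beta\ge\tfrac{13}{24}(r-\tfrac{12}{13})_+ .
\]
Inverse weighting gives
\[
u_i=\frac{1+1/r}{10}-\frac\alpha{2r},\qquad z_i=\frac{1+2r}{24}-r\beta,\qquad c_i\le\frac{1+2r}{2r}\alpha+(1+r)\beta .
\]
The last bound is $P[S=1,Y_1=1]+P[S=0,Y_0=1]$. The left side of (\ref{gadget}) is thus at most
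\[
f(r)-\frac{7-6r}{20r}\,\alpha-r\beta,\qquad f(r)=\frac{1+1/r}{10}+\frac{13(1+2r)}{144}.
\]
The function $f$ is strictly convex, and $f(3/5)=f(12/13)=67/144$. So (\ref{gadget}) is strict for $r$ strictly between these values. For $r<3/5$,
\[
f(r)-\tfrac{67}{144}\le\frac{3/5-r}{6r}<\frac{17(3/5-r)}{100r}\le\frac{7-6r}{20r}\,\alpha .
\]
For $r>12/13$, we have $f(r)-\frac{67}{144}\le\frac{13}{72}(r-\frac{12}{13})<r\beta$. Equality therefore requires $r\in\{3/5,12/13\}$ and $\alpha=\beta=0$, which gives (\ref{points}). Both points are attainable, since the lower bounds on $\alpha$ and $\beta$ vanish at these values of $r$. Note also that $u_i\le3/10$ and $z_i\le1/8$ always.\emph{Step 2: the first decision.} Let $u,z,c$ be the same probabilities given only $A_1=1$. Thus $u=\frac15+\frac45\sum_i\nu_iu_i$, and similarly for $z$ and $c$. In particular $1/5\le u\le0.44$ and $1/5\le c\le z\le0.3$. It follows that
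\[
e=\frac{u+4z+c}{1+z}\in[1,2].
\]
Put $W=Y_1+2Y_0$, and let $E_a$ denote expectation given $A_1=a$. Then $E_1W=u+2z$ and $E_1(W-e)_+=(2-e)z+c$, so
\[
2E_1(W-e)_+=E_1(e-W)_+ .
\]
By (\ref{model}), the density of $U$ given $A_1=0$ with respect to its law given $A_1=1$ lies in $[\ell,2\ell]$ for some $\ell$. Hence $E_0(W-e)\le0$. For any choice of the stratum models, the density proportional to $1+I(W>e)$ is allowed and gives equality. Therefore
\begin{equation}
3(1+\varrho)\theta\le u+2z+\varrho e, \label{top}
\end{equation}
and equality can always be arranged.

\emph{Step 3: the reduction.} Take $\lambda=\varrho/(1+z+\varrho)<3/10$. Summing (\ref{gadget}) over strata gives $u+\lambda(c-\frac15)\le\frac{181}{180}-\frac{13}6z$. Consequently
\begin{align*}
u+2z+\varrho e&=\Big(1+\frac\varrho{1+z}\Big)\Big\{u+\lambda\Big(c-\frac15\Big)\Big\}+2z+\varrho\,\frac{4z+1/5}{1+z}\\
&\le\frac{181}{180}-\frac z6+\varrho\Big\{\frac{11}6-\frac{113}{180(1+z)}\Big\}=:G(z).
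\end{align*}
The function $G$ is strictly concave, and $G'(z^*)=0$ by the choice of $\varrho$. Set $\theta^*=G(z^*)/\{3(1+\varrho)\}$. Then $\theta\le\theta^*$ in every model. Equality holds exactly when (\ref{top}) is tight, every stratum is at one of the points (\ref{points}), and $z=z^*$. The last condition says that the strata at the first point have total weight $1/2$. Since $\bar\theta$ is attained, $\bar\theta\ge\theta^*$ if and only if the Partition instance has a solution. \qed

\medskip
The case $N=1$ shows that the atomless condition in Theorem 2 cannot be dropped. There $\bar\theta<\theta^*$. But $\widetilde D_1$ contains every pair obtained by splitting the stratum into two equal halves, so $E[V_1(L_1,1,0)]\ge\theta^*$.

\section{Robustness and asymptotic results}

Write $g_k=g_{\gamma_k}$ and $\psi=\psi(\gamma)$. Given functions $\widehat Q_k\in[0,1]$ and $\widehat\eta_k\in[0,1-\delta]$, let $\widehat\omega_k$ and $\widehat D_k$ be the corresponding versions of $\omega_k$ and $D_k$. They are uniformly bounded, and Lipschitz in the values of these functions. Expectations treat the fitted functions as fixed, and $\|f_k\|^2=E[I_{k-1}f_k(H_k)^2]$.

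\begin{lemma}
We have
\[
E[\widehat D_1]-\psi=\sum_{k=1}^KE\Big[I_{k-1}\Big(\prod_{j<k}\widehat\omega_j\Big)(R_{k1}+R_{k2})\Big],
\]
where
\begin{align*}
R_{k1}&=\eta_k\{g_k(\widehat Q_k)+g_k'(\widehat Q_k)(Q_k-\widehat Q_k)-g_k(Q_k)\},\\
R_{k2}&=g_k'(\widehat Q_k)(Q_k-\widehat Q_k)\,\frac{\widehat\eta_k-\eta_k}{1-\widehat\eta_k}.
\end{align*}
Moreover $0\le R_{k1}\le C(\widehat Q_k-Q_k)^2$ for a constant $C$ depending on $\gamma_k$.
\end{lemma}

\noindent\textbf{Proof of Lemma 2.} Let $\Delta_k=E[\widehat D_k|H_k]-F_k$ on $\{I_{k-1}=1\}$, so that $\Delta_{K+1}=0$. Taking conditional expectations in (\ref{if}) and subtracting (\ref{nest}) gives
\[
\Delta_k=\widehat\omega_kE[B_k\Delta_{k+1}|H_k]+(1-\eta_k)(\widehat\omega_k-1)(Q_k-\widehat Q_k)+\eta_k\{g_k(\widehat Q_k)-g_k(Q_k)\}.
\]
Since
\[
(1-\eta_k)(\widehat\omega_k-1)=g_k'(\widehat Q_k)\Big\{\eta_k+\frac{\widehat\eta_k-\eta_k}{1-\widehat\eta_k}\Big\},
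\]
the last two terms sum to $R_{k1}+R_{k2}$. Iterating gives the identity. The bounds on $R_{k1}$ hold because $g_k$ is concave with bounded second derivative. \qed

\begin{theorem}
The efficient influence function of $\psi$ in the nonparametric model is $D_1-\psi$. Suppose that, in every fold and for every $k$, the estimates converge in probability in $\|\cdot\|$ to common fixed limits $\eta_k^*\in[0,1-\delta]$ and $Q_k^*\in[0,1]$, and that
\[
\|\widehat Q_k-Q_k\|\,\|\widehat\eta_k-\eta_k\|=o_P(n^{-1/2}).
\]
Let $D_1^*$ be (\ref{if}) evaluated at the limits, and suppose $\sigma_*^2=\operatorname{Var}(D_1^*)>0$.
\begin{enumerate}
\item[(i)] For $0<\alpha<1$, $\liminf_nP[\psi\le\widehat\psi+z_{1-\alpha}\widehat\sigma/\sqrt n]\ge1-\alpha$.
\item[(ii)] If also $\eta_k^*=\eta_k$ and $\|\widehat Q_k-Q_k\|=o_P(n^{-1/4})$ for every $k$, then $\widehat\psi=n^{-1}\sum_iD_1(O_i)+o_P(n^{-1/2})$ and $\sqrt n(\widehat\psi-\psi)/\widehat\sigma\to N(0,1)$ in distribution.
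\end{enumerate}
\end{theorem}

\noindent\textbf{Proof of Theorem 5.} Let $dP_t=(1+tv)\,dP$, with $v$ bounded and of mean zero. Under $P_t$ the functions $\eta_k$ and $Q_k$ change by $O(t)$ uniformly, by backward induction in (\ref{nest}). Let $D_{1,t}$ be the corresponding version of $D_1$. Lemma 2, applied with $\delta/2$ in place of $\delta$, gives $E_{P_t}[D_{1,t}]=\psi(P_t)$ and $E_P[D_{1,t}]=\psi(P)+O(t^2)$. Hence
\[
\psi(P_t)-\psi(P)=tE_P[vD_{1,t}]+O(t^2)=tE_P[vD_1]+O(t^2).
\]
Such scores $v$ are dense among the mean-zero square-integrable functions, so $D_1-\psi$ is the efficient influence function.

By the Lipschitz property, $\widehat D_1\to D_1^*$ in $L_2(P)$ in probability. Chebyshev's inequality, applied in each fold conditionally on its training data, gives $\widehat\sigma^2\to\sigma_*^2$ in probability and
\[
\widehat\psi-\psi=\frac1n\sum_{i=1}^n\{D_1^*(O_i)-E[D_1^*]\}+\mathcal B_n+o_P(n^{-1/2}).
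\]
Here $\mathcal B_n$ is the average of $E[\widehat D_1]-\psi$ over folds, weighted by fold size. In Lemma 2, the $R_{k2}$ terms are $o_P(n^{-1/2})$ by the Cauchy--Schwarz inequality. The $R_{k1}$ terms are nonnegative because $\widehat\omega_j\ge1$. Part (i) now follows from the central limit theorem. Under the conditions of (ii), $D_1^*=D_1$ and the $R_{k1}$ terms are also $o_P(n^{-1/2})$. \qed

\end{document}
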